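\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Short Proof of the Entropy Anomaly Formula for Langevin-Kramers Dynamics with Matrix Drag and Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Birrell's theorem on the small-mass limit of the entropy that a Langevin-Kramers particle produces in its environment. The temperature, the drag matrix, and the magnetic field may all depend on time and position. The argument uses It\^o's formula and the explicit Gaussian law of the velocity with frozen coefficients. It requires neither a prior limit theorem nor the solution of tensor Lyapunov equations.

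Under the original hypotheses, the error bound improves from $O(m^\delta)$, $\delta<1/2$, to $O(m^{1/2})$. The anomalous term appears as the quadratic form of a single matrix integral, which is positive for every magnetic field.
\end{abstract}

\section{Introduction}

The most elementary model of a particle of mass $m$ in a heat bath is the Langevin-Kramers stochastic differential equation (SDE)
\begin{align}
dq_t=v_t\,dt,\qquad m\,dv_t=-\gamma v_t\,dt+\sigma\,dW_t,
\end{align}
with drag $\gamma$, noise strength $\sigma$, and Wiener process $W_t$. When $m$ is small, the position is close to the solution of a first-order, or overdamped, SDE. This remains true for state-dependent coefficients, provided a noise-induced drift is included \cite{HMVW,BW1}.

Entropy production is more delicate. In a temperature gradient, its small-mass limit contains a term that the overdamped equation misses. Celani, Bo, Eichhorn, and Aurell \cite{CBEA} discovered this entropy anomaly by a formal expansion, and Marino, Eichhorn, and Aurell \cite{MEA} extended the calculation to anisotropic particles. Birrell \cite{B} gave a rigorous proof, with a rate, that allows matrix drag and a magnetic field. Our purpose is to simplify the proof of his main result, \cite[Theorem 3]{B}.

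\subsection{Background and Previous Results}

Consider a unit charge in $\mathbb{R}^n$ subject to a potential $V$, a vector potential $\psi$, an additional force $\tilde F$, a symmetric drag matrix $\gamma\geq\lambda I>0$, and a noise matrix $\sigma$. All of these are functions of $(t,q)$. Drag and noise are linked through the inverse temperature $\beta(t,q)$ by the fluctuation-dissipation relation
\begin{align}\label{fdr}
\sigma\sigma^\top=2\theta\gamma,\qquad \theta\equiv\beta^{-1}.
\end{align}
Define
\begin{align}
\tilde\gamma_{ik}\equiv\gamma_{ik}+\partial_{q^k}\psi_i-\partial_{q^i}\psi_k,\qquad
\mu\equiv\tilde\gamma^{-1},\qquad
F\equiv-\partial_t\psi-\nabla_qV+\tilde F,
\end{align}
so that $\gamma$ is the symmetric part of $\tilde\gamma$. With $\ep\equiv\sqrt m\le 1$, the position and the scaled velocity $z^m_t\equiv\ep\,\dot q^m_t$ satisfy
\begin{align}\label{sde}
dq^m_t=\ep^{-1}z^m_t\,dt,\qquad
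dz^m_t=\left(-\ep^{-2}\tilde\gamma z^m_t+\ep^{-1}F\right)dt+\ep^{-1}\sigma\,dW_t,
\end{align}
where the coefficients are evaluated at $(t,q_t^m)$. The overdamped equation is the It\^o SDE
\begin{align}\label{limit_sde}
dq_t=b(t,q_t)\,dt+(\mu\sigma)(t,q_t)\,dW_t,\qquad b_i\equiv(\mu F)_i+\theta\,\partial_{q^j}\mu_{ij}.
\end{align}
Repeated indices are summed.

We fix $T>0$ and work throughout under Assumption \ref{assump} of Appendix \ref{app:assump}, which is implied by the hypotheses of \cite[Theorem 3]{B}. All estimates are for small $m$ and are uniform over times in $[0,T]$. The constants $C$ and $p$ may change from line to line.

The following result is due to Birrell and Wehr \cite{BW1}. So that nothing needs to be imported, we reprove it in Appendix \ref{app:homog}.
\begin{theorem}\label{thm:pos}
For each $p\geq2$, the $L^p$ norms of $z^m_t$, $q^m_t$, and $q_t$ are $O(1)$, and that of $q^m_t-q_t$ is $O(\ep)$.
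\end{theorem}
By the mean value theorem and the Cauchy-Schwarz inequality, it follows that
\begin{align}\label{pos_conv}
E[\phi(t,q^m_t)]=E[\phi(t,q_t)]+O(\ep)
\end{align}
whenever $\phi$ and $\nabla_q\phi$ are continuous and polynomially bounded in $q$.

The proof in \cite{B} combines Theorem \ref{thm:pos} with three further results: a limit theorem for the joint law of $(q^m_t,z^m_t)$ taken from \cite{BW2}, an $L^p$ homogenization theorem for time integrals of multilinear forms in $z$, and a recursive solution of the cell problem through tensor Lyapunov equations. The limit first appears in terms of a rank-six tensor and its derivatives. It is then reduced by three contraction identities and It\^o's formula for $\ln\beta(t,q_t)$.

Two later works treat related questions for general multiscale diffusions. Ge, Jia, and Jin \cite{GJJ} prove weak convergence of thermodynamic functionals, and a fluctuation theorem for their anomalous parts, assuming smooth bounded coefficients. Xie and Zhang \cite{XZ} prove uniform-in-time convergence of the joint law for time-homogeneous systems, using regularity theory for Poisson and Kolmogorov equations. They apply this to the energy and to a rescaled entropy production rate.

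\subsection{Summary of Results}

Theorem \ref{thm:main} gives the limit formula of \cite[Theorem 3]{B} with error $O(m^{1/2})$. Its anomalous term is
\begin{align}
\int_s^tE\left[\left(\beta^{-3}\,\nabla_q\beta\cdot K\nabla_q\beta\right)(r,q_r)\right]dr,
\end{align}
where
\begin{align}\label{K_def}
K\equiv\int_0^\infty\left(U_yU_y^\top U_y+\tfrac12\Tr[U_y^\top U_y]\,U_y\right)dy,\qquad U_y\equiv e^{-y\tilde\gamma}.
\end{align}
In Section \ref{sec:anom} we deduce the entropy anomaly formula, \cite[Theorem 4]{B}, and show that the anomaly is always non-negative. In \cite{B} the sign is established for $\psi=0$ and for a uniform-field model with scalar drag.

There are two simplifications.
\begin{enumerate}
\item One explicit semigroup supplies all of the averaging. Its integral solves the cell problem, and It\^o's formula along it gives local equilibrium at each fixed time. This takes the place of the three results listed above.
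\item We never compute the full solution of the cell problem or its $q$-derivatives. By a Gaussian integration by parts, \req{key}, only its mean $z$-gradient and its cubic part matter, and both can be read off from the semigroup.
\end{enumerate}

Several ingredients are borrowed. The splitting in Step 1 of the proof isolates the functional of \cite[Eq.\,(11)]{CBEA}. Step 2 is the classical corrector method \cite{PV,PS}, also used in \cite{B}. \req{mehler} is Mehler's formula, and comparison with a frozen semigroup is a standard Duhamel argument. An estimate of the same shape as Lemma \ref{lemma:eq} is proved for time-homogeneous systems in \cite[Theorem 1.1]{XZ}.

\section{Background: The Frozen Velocity Process}

Write $X_r\equiv(r,q^m_r,z^m_r)$ and $[f]_s^t\equiv f(X_t)-f(X_s)$. We call $f(t,q,z)$ \emph{admissible} if it is a polynomial in $z$ whose coefficients are $C^1$ in $(t,q)$ and, together with their first derivatives, are polynomially bounded in $q$. Sums, products, and $z$-derivatives of admissible functions are admissible. Since $q^m$ has $C^1$ paths, It\^o's formula applies to such $f$:
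\begin{align}\label{ito}
[f]_s^t=\int_s^t\left(\ep^{-2}Lf+\ep^{-1}Df+\partial_tf\right)(X_r)\,dr+\ep^{-1}\int_s^t(\sigma^\top\nabla_zf)(X_r)\cdot dW_r,
\end{align}
where
\begin{align}
L\equiv\theta\gamma_{ij}\partial_{z_i}\partial_{z_j}-(\tilde\gamma z)\cdot\nabla_z,\qquad D\equiv z\cdot\nabla_q+F\cdot\nabla_z.
\end{align}
The stochastic integral has mean zero, by the moment bounds in Theorem \ref{thm:pos}.

For fixed $(t,q)$, the operator $L$ generates the Ornstein-Uhlenbeck process $dZ_y=-\tilde\gamma Z_y\,dy+\sigma\,dW_y$. Given $Z_0=z$, the vector $Z_y$ is Gaussian with mean $U_yz$. Its covariance is $\int_0^yU_\tau\sigma\sigma^\top U_\tau^\top d\tau$, and by \req{fdr} the integrand equals $-\theta\,\partial_\tau(U_\tau U_\tau^\top)$. The transition semigroup is therefore
\begin{align}\label{mehler}
(P_yf)(t,q,z)=E[f(t,q,U_yz+\xi)],\qquad \xi\sim N\!\left(0,\theta(I-U_yU_y^\top)\right).
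\end{align}
Let $h$ be the density of $N(0,\theta I)$, and let $\av{f}(t,q)\equiv\int fh\,dz$ be the local equilibrium average. If $f$ is admissible, so is $\av f$. For polynomials in $z$ we have
\begin{align}\label{P_props}
\partial_yP_yf=LP_yf,\qquad \av{P_yf}=\av f,\qquad \nabla_zP_yf=U_y^\top P_y\nabla_zf.
\end{align}
The first identity is the backward Kolmogorov equation. The second holds because the covariances $\theta U_yU_y^\top$ and $\theta(I-U_yU_y^\top)$ add up to $\theta I$. The third is the chain rule.

We need two consequences of \req{mehler}. They are proved in Appendices \ref{app:cell} and \ref{app:homog}.

\begin{lemma}\label{lemma:cell}
Let $f$ be admissible with $\av f=0$. Then
\begin{align}\label{decay}
|P_yf|+\|\nabla_{t,q,z}P_yf\|\leq Ce^{-\lambda y/2}(1+\|q\|+\|z\|)^p,\qquad y\ge0.
\end{align}
The function $\chi\equiv\int_0^\infty P_yf\,dy$ is admissible and solves the cell problem $L\chi=-f$. If $\nabla_qf$ is also admissible, then so is $D\chi$.
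\end{lemma}

\begin{lemma}\label{lemma:eq}
For admissible $f$,
\begin{align}\label{loc_eq}
E[f(X_t)]=E[\av f(t,q_t)]+O\!\left(\ep+e^{-\lambda t/(2m)}\right).
\end{align}
In particular, the error is $O(\ep)$ after integration over any subinterval of $[0,T]$.
\end{lemma}

\section{Entropy Production in the Underdamped System}

Define
\begin{align}
w\equiv\beta F+\nabla_q(\beta V)=V\nabla_q\beta+\beta\tilde F-\beta\partial_t\psi.
\end{align}
The entropy produced in the environment is the heat given to the bath, weighted by $\beta$:
\begin{align}\label{S_def}
S^{env,m}_{s,t}\equiv{}&\int_s^t\beta\left(F\cdot dq^m_r-\tfrac12d\|z^m_r\|^2\right)\\
={}&-\left[\tfrac12\beta\|z\|^2+\beta V\right]_s^t+\int_s^t\left(\partial_t(\beta V)+\tfrac12\|z\|^2\partial_t\beta\right)(X_r)\,dr\notag\\
&+\ep^{-1}\int_s^t\left(\left(\tfrac12\|z\|^2\nabla_q\beta+w\right)\cdot z\right)(X_r)\,dr.\notag
\end{align}
The second form follows from the product rule. It is the expression obtained in \cite[Section 4]{B} from the time-inversion framework of \cite{CG}, and it is the subject of \cite[Theorem 3]{B}.

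\subsection{The Small-mass Limit}

\begin{theorem}\label{thm:main}
Under Assumption \ref{assump}, for $0\leq s\leq t\leq T$,
\begin{align}\label{main}
E[S^{env,m}_{s,t}]={}&E[(\beta V)(s,q_s)]-E[(\beta V)(t,q_t)]+\frac{n+2}{2}E\left[\ln\frac{\beta(t,q_t)}{\beta(s,q_s)}\right]\\
&+\int_s^tE\left[\left(\partial_t(\beta V)-\beta^{-1}\partial_t\beta\right)(r,q_r)\right]dr\notag\\
&+\int_s^tE\left[\left(w\cdot\mu F+\beta^{-1}\nabla_q\cdot(\mu^\top w)+\beta^{-3}\nabla_q\beta\cdot K\nabla_q\beta\right)(r,q_r)\right]dr\notag\\
&+O\!\left(m^{1/2}+e^{-\lambda s/(2m)}\right).\notag
\end{align}
The matrix $K$ of \req{K_def} can also be written as
\begin{align}\label{K_G}
K_{ki}=\left(\frac n2\delta_{kl}+G^{j_1j_2j_2}_{i_1i_1k}\,\tilde\gamma_{j_1l}-G^{j_1j_2l}_{i_1i_1k}\,\gamma_{j_1j_2}\right)\mu_{li},
\end{align}
where $G^{j_1j_2j_3}_{i_1i_2i_3}\equiv\int_0^\infty(U_y)_{i_1j_1}(U_y)_{i_2j_2}(U_y)_{i_3j_3}\,dy$.
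\end{theorem}

With $K$ in the form (\ref{K_G}), this is the formula of \cite[Theorem 3]{B}. That theorem assumes $s>0$ and gives the error $O(m^\delta)$ for each $\delta<1/2$. For $s>0$ the error above is $O(m^{1/2})$.

\begin{proof}
\emph{Step 1: The regular terms.} Put
\begin{align}
\rho\equiv\tfrac12\left(\|z\|^2-(n+2)\theta\right),\qquad J\equiv(\rho\nabla_q\beta+w)\cdot z.
\end{align}
Since $\av{zz^\top}=\theta I$ and $J$ is odd in $z$,
\begin{align}\label{averages}
\av\rho=-\theta,\qquad\av J=0,\qquad\av{\nabla_zJ}=\av{\rho I+zz^\top}\nabla_q\beta+w=w.
\end{align}
The ordinary chain rule gives $[\ln\beta]_s^t=\int_s^t\theta\,(\partial_t\beta+\ep^{-1}z\cdot\nabla_q\beta)\,dr$ along $X_r$. Hence \req{S_def} is equivalent to
\begin{align}
S^{env,m}_{s,t}=\left[\tfrac{n+2}2\ln\beta-\beta V-\tfrac12\beta\|z\|^2\right]_s^t+\int_s^t\left(\partial_t(\beta V)+\rho\,\partial_t\beta+\ep^{-1}J\right)(X_r)\,dr.
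\end{align}
Take expectations. Apply \req{pos_conv} to the terms that do not involve $z$, and Lemma \ref{lemma:eq} to $\beta\|z\|^2$ and $\rho\,\partial_t\beta$. The average $\av{\beta\|z\|^2}=n$ is constant, so it cancels between the endpoints. Thus the terms other than $\ep^{-1}J$ give the first two lines of \req{main}, within the stated error.

\emph{Step 2: The singular term.} Both $J$ and $\nabla_qJ$ are admissible; see \req{adm_list}. By Lemma \ref{lemma:cell}, $\chi\equiv\int_0^\infty P_yJ\,dy$ and $D\chi$ are admissible, and $L\chi=-J$. Apply \req{ito} to $\ep\chi$, take expectations, and then use Lemma \ref{lemma:eq}:
\begin{align}\label{singular}
\ep^{-1}\int_s^tE[J(X_r)]\,dr=\int_s^tE[(D\chi)(X_r)]\,dr+O(\ep)=\int_s^tE[\av{D\chi}(r,q_r)]\,dr+O(\ep).
\end{align}

\emph{Step 3: The average of $D\chi$.} The Gaussian density satisfies $zh=-\theta\nabla_zh$. It also satisfies the heat equation $\partial_\theta h=\frac12\Delta_zh$, so $\nabla_qh=-\frac12\theta^2(\Delta_zh)\nabla_q\beta$. Integrating by parts in $z$, we get
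\begin{align*}
\av{z\cdot\nabla_q\chi}&=\theta\av{\nabla_q\cdot\nabla_z\chi},\\
\nabla_q\cdot\av{\nabla_z\chi}&=\av{\nabla_q\cdot\nabla_z\chi}-\tfrac12\theta^2\,\nabla_q\beta\cdot\av{\nabla_z\Delta_z\chi}.
\end{align*}
Therefore
\begin{align}\label{key}
\av{D\chi}=(F+\theta\nabla_q)\cdot\av{\nabla_z\chi}+\tfrac12\theta^3\,\nabla_q\beta\cdot\av{\nabla_z\Delta_z\chi}.
\end{align}
By \req{P_props} and \req{averages}, the first average is
\begin{align}\label{first}
\av{\nabla_z\chi}=\int_0^\infty U_y^\top w\,dy=\mu^\top w.
\end{align}
For the second, \req{mehler} shows that $P_yJ$ equals $\frac12\|U_yz\|^2\,(U_y^\top\nabla_q\beta)\cdot z$ plus terms of degree less than three, which $\nabla_z\Delta_z$ annihilates. For a symmetric matrix $M$ and a vector $c$,
\[
\nabla_z\Delta_z\left(\tfrac12(z\cdot Mz)(c\cdot z)\right)=\Tr[M]\,c+2Mc.
\]
Taking $M=U_y^\top U_y$ and $c=U_y^\top\nabla_q\beta$ and integrating over $y$ gives
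\begin{align}\label{third}
\tfrac12\nabla_z\Delta_z\chi=K^\top\nabla_q\beta.
\end{align}
By Eqs.\,(\ref{key})--(\ref{third}), the last integral in \req{singular} is the third line of \req{main}. This proves \req{main}.

\emph{Step 4: The tensor form of $K$.} In matrix notation, the right side of \req{K_G} is
\[
\int_0^\infty U_yU_y^\top U_y\,dy+\left(\frac n2I-\int_0^\infty\Tr[\gamma U_y^\top U_y]\,U_y\,dy\right)\mu.
\]
This equals \req{K_def}, because $\partial_yU_y=-U_y\tilde\gamma$ implies
\[
nI=-\int_0^\infty\partial_y\left(\Tr[U_y^\top U_y]\,U_y\right)dy=\int_0^\infty\left(2\Tr[\gamma U_y^\top U_y]\,U_y+\Tr[U_y^\top U_y]\,U_y\tilde\gamma\right)dy.\qedhere
\]
\end{proof}

The matrices found in the special cases of \cite{B} follow directly from \req{K_def}.
\begin{corollary}
If $\psi=0$ and $\gamma$ has eigenvalues $\lambda_1,\dots,\lambda_n$, then
\[
K=\tfrac13\gamma^{-1}+\tfrac12\sum_i(\gamma+2\lambda_iI)^{-1}.
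\]
If $\gamma$ is a scalar and $\psi$ is arbitrary, then $K=\frac{n+2}2(\tilde\gamma+2\gamma I)^{-1}$.
\end{corollary}
\begin{proof}
In both cases $U_y^\top U_y=e^{-2y\gamma}$, and $\gamma$ commutes with $\tilde\gamma$.
\end{proof}

\section{Overdamped Entropy Production and the Anomaly}\label{sec:anom}

In this section we also assume, as in \cite[Section 5]{B}, that $\nabla_qV$ is $C^2$. Let $\mu^+$ and $\mu^-$ be the symmetric and antisymmetric parts of $\mu$. In matrix notation, the overdamped entropy production of \cite[Section 5.1]{B} is
\begin{align}\label{S0_def}
S^{env,0}_{s,t}\equiv\int_s^ta(r,q_r)\circ dq_r-\int_s^t\left(a\cdot b_-+\nabla_q\cdot b_-\right)(r,q_r)\,dr,
\end{align}
where $\circ$ is the Stratonovich integral and
\begin{align}
a\equiv\beta(F-\nabla_q\theta),\qquad (b_-)_i\equiv(\mu^-F)_i+\theta\,\partial_{q^j}\mu^-_{ij}.
\end{align}
(In the notation of \cite{B}, $a=2\tilde\Sigma^{-1}\hat b_+$, with $\tilde\Sigma=2\theta\mu\gamma\mu^\top=2\theta\mu^+$ and $\hat b_+=\mu^+(F-\nabla_q\theta)$.) For $0<s\leq t$, the anomaly is defined in \cite[Section 5.2]{B} as
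\begin{align}\label{anom_def}
E[S^{anom}_{s,t}]\equiv\lim_{m\to0}E[S^{env,m}_{s,t}]-E[S^{env,0}_{s,t}]-\frac n2E\left[\ln\frac{\beta(t,q_t)}{\beta(s,q_s)}\right].
\end{align}
The last term accounts for the entropy of the local velocity distribution.

\begin{theorem}\label{thm:anom}
Under the above assumptions,
\begin{align}\label{anom}
E[S^{anom}_{s,t}]=\int_s^tE\left[\left(\beta^{-3}\,\nabla_q\beta\cdot K\nabla_q\beta\right)(r,q_r)\right]dr.
\end{align}
Moreover, $v\cdot Kv>0$ for every $v\neq0$, so the anomaly is non-negative.
\end{theorem}
\begin{proof}
With $A\equiv\theta\mu^-$ we have $(b_-)_i=A_{ij}a_j+\partial_{q^j}A_{ij}$ and $a=w+\nabla_q(\ln\beta-\beta V)$. Antisymmetry of $A$ then gives
\[
a\cdot b_-+\nabla_q\cdot b_-=A_{ij}\partial_{q^i}a_j=\theta\mu^-_{ij}\partial_{q^i}w_j.
\]
By \req{limit_sde}, the drift of $\int w\circ dq_r$ is $w\cdot b+\theta\mu^+_{ij}\partial_{q^i}w_j$. Subtracting the previous expression leaves $w\cdot\mu F+\theta\nabla_q\cdot(\mu^\top w)$. The gradient part of $a$ contributes the increment of $\ln\beta-\beta V$, minus the integral of $\partial_t(\ln\beta-\beta V)$. Thus $E[S^{env,0}_{s,t}]$ is the limit in \req{main}, with $\frac{n+2}2$ replaced by $1$ and the $K$ term removed. This proves \req{anom}.

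For positivity, fix $(t,q)$ and let $g\equiv\rho\,v\cdot z$ and $\chi\equiv\int_0^\infty P_yg\,dy$. Differentiating $h$ shows that $gh=-\frac12\theta^3\,v\cdot\nabla_z\Delta_zh$. Integration by parts and \req{third}, with $v$ in place of $\nabla_q\beta$, give $\av{g\chi}=\theta^3\,v\cdot Kv$. On the other hand, \req{P_props} and $L\chi=-g$ imply
\[
0=\tfrac12\av{L(\chi^2)}=-\av{g\chi}+\theta\av{\nabla_z\chi\cdot\gamma\nabla_z\chi}.
\]
The last term is positive, since $L\chi\neq0$ forces $\chi$ to be non-constant.
\end{proof}

\section{Conclusion}

We have reproved the limit theorem and the anomaly formula of \cite{B} in their full generality, with the improved rate $m^{1/2}$. The structure of the answer is visible in \req{key}. The mean gradient of the corrector gives terms already present in the overdamped entropy production, while its cubic part gives the anomaly.

\appendix

\section{Assumptions}\label{app:assump}

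Each of the following conditions is contained in, or follows at once from, \cite[Assumption B1]{B}, which incorporates \cite[Appendix A]{B}. Bounds are uniform in $t\in[0,T]$, and $\partial^\alpha$ denotes a derivative in $q$.

\begin{assumption}\label{assump}\leavevmode
\begin{enumerate}
\item As functions of $(t,q)$, $\psi$ is $C^3$ and $\gamma$, $\sigma$, $\beta$, $\nabla_q\beta$, $V$, $\tilde F$ are $C^2$.
\item The matrix $\gamma$ is symmetric with $\gamma\geq\lambda I$ for a constant $\lambda>0$, \req{fdr} holds, and $\beta$ lies between two positive constants.
\item The functions $\sigma$, $\nabla_qV$, and $\tilde F$ are bounded and Lipschitz in $q$.
\item The following are bounded: $\partial^\alpha\gamma$, $\partial^\alpha\nabla_q\psi$, and $\partial^\alpha\partial_t\psi$ for $|\alpha|\leq2$; and $\partial^\alpha\partial_t\gamma$ for $|\alpha|\leq1$.
\item The following grow at most polynomially in $q$: $\partial_t^2\beta$; $\partial^\alpha\nabla_q\beta$, $\partial^\alpha\partial_t\beta$, $\partial^\alpha V$, and $\partial^\alpha\tilde F$ for $|\alpha|\leq2$; and $\partial^\alpha\partial_t^2\psi$, $\partial^\alpha\partial_tV$, and $\partial^\alpha\partial_t\tilde F$ for $|\alpha|\leq1$.
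\item The initial data are independent of $W$ and satisfy $\|z_0^m\|\leq C$. For every finite $p$, the vectors $q_0$ and $q_0^m$ lie in $L^p$, and $q_0^m-q_0$ is $O(\ep)$ in $L^p$.
\end{enumerate}
\end{assumption}

Since $\|\mu\|\leq1/\lambda$, the product and quotient rules show that the components of
\begin{align}\label{adm_list}
F,\quad\partial_t\beta,\quad\text{and of}\quad\beta,\ \theta,\ \nabla_q\beta,\ \mu,\ w\quad\text{and their $q$-gradients}
\end{align}
are admissible. The derivatives $\partial\tilde\gamma$, $\partial\nabla_q\tilde\gamma$, $\partial\mu$, and $\partial\nabla_q\mu$ are bounded, where $\partial$ is any first derivative in $(t,q)$.

The function $\theta=\Tr[\sigma\sigma^\top]/(2\Tr\gamma)$ is Lipschitz in $q$. Hence the coefficients $b$ and $\mu\sigma$ of \req{limit_sde} are bounded and Lipschitz in $q$. The coefficients of \req{sde} are locally Lipschitz with linear growth. Both equations therefore have unique global solutions.

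\section{The Cell Problem}\label{app:cell}

\begin{proof}[Proof of Lemma \ref{lemma:cell}]
Gaussian moments are polynomials in the mean and covariance. By \req{mehler}, $P_yf$ is therefore a polynomial in the entries of $U_y$. Its constant term, obtained by replacing $U_y$ with $0$, is $\av f=0$. Thus
\begin{align}\label{expansion}
P_yf=\sum_kc_k(t,q,z)\,M_k(U_y),
\end{align}
where the sum is finite and each $M_k$ is a non-constant monomial. Each $c_k$ is a polynomial in $z$, $\theta$, and the coefficients of $f$, so it is admissible.

From $\partial_y\|U_yv\|^2=-2U_yv\cdot\gamma U_yv$ we get $\|U_y\|\leq e^{-\lambda y}$. Duhamel's formula,
\[
\partial U_y=-\int_0^yU_{y-\tau}(\partial\tilde\gamma)U_\tau\,d\tau,
\]
applied once and twice, then bounds $\partial U_y$ and $\partial\nabla_qU_y$ by $C(1+y)^2e^{-\lambda y}$. Together with \req{expansion}, this proves \req{decay}.

The same bounds allow differentiation under the integral in $N_k\equiv\int_0^\infty M_k(U_y)\,dy$, and show that $N_k$ and $\nabla_qN_k$ are admissible. Hence $\chi=\sum_kc_kN_k$ is admissible, and $L\chi=\int_0^\infty\partial_yP_yf\,dy=-f$. If $\nabla_qf$ is admissible, then so are $\nabla_qc_k$, $\nabla_q\chi$, and $D\chi$.
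\end{proof}

\section{Homogenization}\label{app:homog}

We first prove Theorem \ref{thm:pos}. The argument rests on the integration by parts used in \cite{HMVW,BW1}, here written as a change of variables.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $\phi\equiv(1+\|z\|^2)^k$ for an integer $k\geq1$. Since $z\cdot\tilde\gamma z\geq\lambda\|z\|^2$ and $F$ and $\theta\gamma$ are bounded,
\[
(L+\ep D)\phi\leq-2k\lambda\phi+C(1+\|z\|^2)^{k-1/2}\leq C'-\lambda\phi.
\]
It\^o's formula for $e^{\lambda t/m}\phi$, localization, and Fatou's lemma give $E[\phi(z_t^m)]\leq E[\phi(z_0^m)]+C'/\lambda$. This bounds the moments of $z_t^m$.

Next apply \req{ito} to $q+\ep\mu z$. The singular terms cancel because $L(\mu z)=-z$, leaving
\begin{align}\label{q_eq}
q_t^m=q_0^m+\int_0^tD(\mu z)(X_r)\,dr+\int_0^t(\mu\sigma)(r,q_r^m)\,dW_r+O(\ep)
\end{align}
in every $L^p$. We have $\|D(\mu z)\|\leq C(1+\|z\|^2)$, and $b$ and $\mu\sigma$ are bounded. The Burkholder-Davis-Gundy (BDG) inequality therefore bounds the moments of $q_t^m$ and $q_t$.

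Finally, $\av{D(\mu z)}=b$. Let $f$ be a component of $D(\mu z)-b$ and take $\chi$ from Lemma \ref{lemma:cell}. Applying \req{ito} to $m\chi$ and using the moment bounds, we find
\[
\int_0^tf(X_r)\,dr=-m[\chi]_0^t+\int_0^t(m\partial_t\chi+\ep D\chi)(X_r)\,dr+\ep\int_0^t(\sigma^\top\nabla_z\chi)(X_r)\cdot dW_r=O(\ep)
\]
in every $L^p$. So $D(\mu z)$ may be replaced by $b$ in \req{q_eq}. Subtract \req{limit_sde}. The Lipschitz bounds and the BDG inequality give
\[
E[\|q_t^m-q_t\|^p]\leq C\ep^p+C\int_0^tE[\|q_r^m-q_r\|^p]\,dr,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:eq}]
By \req{pos_conv} applied to $\av f$, we may assume $\av f=0$. Fix $t$ and apply \req{ito} on $[0,t]$ to the function $(r,q,z)\mapsto(P_{(t-r)/m}f)(r,q,z)$. By \req{P_props}, the derivative with respect to the subscript cancels the term $\ep^{-2}L$. Taking expectations and substituting $r=t-my$ gives
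\[
E[f(X_t)]=E[(P_{t/m}f)(X_0)]+\int_0^{t/m}E\left[\left((m\partial_t+\ep D)P_yf\right)(X_{t-my})\right]dy,
\]
where $\partial_t$ acts at fixed $y$. By \req{decay} and the moment bounds, the first term is $O(e^{-\lambda t/(2m)})$ and the integrand is $O(\ep\,e^{-\lambda y/2})$. This proves \req{loc_eq}. The last assertion follows from $\int_0^\infty e^{-\lambda t/(2m)}dt=2m/\lambda$.
\end{proof}

\end{document}
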